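\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}

\title{Simpler Contention Resolution Schemes for Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nuti and Vondr\'ak proved that matchings admit an asymptotically optimal $\simeq 0.544$-balanced contention resolution scheme when the edge probabilities vanish, and that bipartite matchings admit a $0.509$-balanced scheme for arbitrary probabilities. We give short, self-contained proofs of both theorems. For the first, a count of labeled trees shows that \emph{any} maximum matching algorithm works, provided that the vertices of each component are numbered at random. The count also gives an explicit error term. For the second, we let each vertex on one side nominate at most two edges. This removes the need for flow arguments and the FKG inequality, and raises the factor to $0.514$.
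\end{abstract}

\section{Introduction}

A coordinator has to pair up volunteers, and each possible pair turns out to be available with some known probability. She could simply form as many pairs as possible. But she would also like every pair to have a good chance of being chosen when it is available. Does this require a carefully designed rule? When no single pair is likely to be available, we will see that it is essentially enough to shuffle the names.

Rules with such a guarantee are called \emph{contention resolution schemes} (CRSs). They go back to Feige \cite{Feige09}, and Chekuri, Vondr\'ak and Zenklusen \cite{CVZ14} developed them into a general rounding method. For matchings, the work of Karp and Sipser \cite{KS81} on sparse random graphs rules out any guarantee above $\simeq 0.544$ (see \cite{GL17}). In bipartite graphs, the best monotone scheme achieves $\simeq 0.476$ \cite{BZ22}, and random-order online schemes cannot exceed $1/2$ \cite{MMG22}.

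Nuti and Vondr\'ak \cite{NV23} attained the Karp--Sipser bound for vanishing probabilities. They also obtained $0.509$ for all bipartite instances, which separates general schemes from both monotone and online ones. Online schemes for vanishing probabilities were later studied in \cite{MMN24}. We know of no other proofs of the two theorems of \cite{NV23}, and of no improvement on $0.509$.

\subsection{Our results}

As in \cite{NV23}, the graph $G=(V,E)$ is finite and simple. All we require of $x\in[0,1]^E$ are the \emph{vertex constraints} $\sum_v x_{uv}\le 1$ for $u\in V$, which every fractional matching satisfies. We discard edges of value $0$, and write $x_{uv}=0$ for non-edges. The size of a maximum matching of a graph $H$ is denoted by $\nu(H)$.

\paragraph{The problem.} Let $R(x)$ contain each edge $(u,v)$ independently with probability $x_{uv}$. A scheme sees $x$ and $R(x)$ and outputs a random matching $M\subseteq R(x)$. It is \emph{$c$-balanced} if
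\[
\Pr[(u,v)\in M\mid (u,v)\in R(x)]\ge c\qquad\text{for all }(u,v)\in E .
\]

Let $\lambda\simeq0.567$ be the unique real solution of $\lambda=e^{-\lambda}$. The Karp--Sipser bound is $\gamma=2(1-\lambda)-\lambda^2\simeq 0.544$.

\begin{theorem}\label{thm:small}
There is a function $f(\eps)=O(\eps^{1/4})$, independent of $G$ and $x$, such that every $x$ satisfying the vertex constraints and $\|x\|_\infty\le\eps$ has a $(\gamma-f(\eps))$-balanced CRS. If all the vertex constraints are tight, then also
\[
\E[\nu(R(x))]\le(\gamma+f(\eps))\,|V|/2 .
\]
\end{theorem}

The second statement, applied to $K_{n,n}$ with $x\equiv 1/n$, shows that $\gamma$ cannot be improved.

\begin{theorem}\label{thm:bip}
If $G$ is bipartite, every $x$ satisfying the vertex constraints has a $0.514$-balanced CRS.
\end{theorem}

Theorem~\ref{thm:small} contains Theorems 1 and 3 of \cite{NV23}, which state no rate for $f$. Theorem~\ref{thm:bip} strengthens Theorem 2 of \cite{NV23}.

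\subsection{Our techniques}

For vanishing probabilities, Nuti and Vondr\'ak couple the component of an edge with a Galton--Watson tree using Le Cam's theorem. They then prove structural facts about executions of the Karp--Sipser algorithm, and compute the probability that this algorithm takes the root edge.

Our proof has no coupling and analyzes no algorithm. Number the vertices of each component at random. A given edge then becomes an edge $g$ of a labeled graph, and we bound from below the probability of each outcome in which that graph is a tree $T$. The bound depends neither on the given edge nor on $g$. So it does not matter \emph{which} edges of $T$ an algorithm selects, only \emph{how many}, and the whole theorem reduces to one sum over trees.

The ingredients are classical. Counting tree components goes back to Erd\H{o}s and R\'enyi \cite{ER60}, and the irrelevance of $g$ is a finite form of the rerooting invariance of local limits \cite{AS04}. The value of the sum can be read off from generating functions of Coulomb and Bauer \cite{CB04}; see also Meir and Moon \cite{MM73}. We derive it directly, using the recursion behind the L/W labels of \cite{KS81,NV23}. Identity \eqref{eq:nu} below takes the place of the inclusion--exclusion step of \cite{NV23}.

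For bipartite graphs we keep two ideas from \cite{NV23}: the two sides resolve contention in turn (credited there to Chekuri), and an edge with no rival on one side gets priority on the other. The proof in \cite{NV23} uses three colors of edges, four single-element schemes obtained from a max-flow theorem, a monotonicity argument and the FKG inequality. We first cut the degrees on one side down to two. One explicit score then does the work of the colors and flows, and the negative correlation we need reduces to an inequality between two constants. The Poisson copies of edges are taken from Bruggmann and Zenklusen \cite{BZ22}, and the score is the weighted sampling key of Efraimidis and Spirakis \cite{ES06}. Keeping two options per vertex is familiar from online matching \cite{FMMM09}.

We use only textbook facts, among them the inequality
\begin{equation}\label{eq:elem}
1-y\ge e^{-y-y^2}\qquad(0\le y\le 1/2).
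\end{equation}
Note also that we may add vertices and edges to an instance. The scheme samples the new edges itself and removes them from its output.

\section{An optimal scheme for vanishing probabilities}

We prove the following two-sided estimate, from which Theorem~\ref{thm:small} will follow.

\begin{theorem}\label{thm:tight}
Suppose that $\sum_v x_{uv}=1$ for all $u\in V$, and that $\|x\|_\infty\le\eps$. Then the scheme below satisfies, for every edge $(u,v)$,
\[
\Big|\Pr[(u,v)\in M\mid(u,v)\in R(x)]-\gamma\Big|\ \le\ f(\eps):=\sum_{k\ge2}k^{-3/2}\min\{1,k^2\eps\}.
\]
\end{theorem}

Splitting the sum at $k=\eps^{-1/2}$ shows that $f(\eps)=O(\eps^{1/4})$.

\subsection{The scheme}

Fix any deterministic algorithm that returns a maximum matching $M(H)$ of a graph $H$ on $[k]=\{1,\dots,k\}$.

\paragraph{The shuffling scheme.} For each connected component $C$ of $(V,R(x))$, say with $k$ vertices:
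\begin{enumerate}
\item Choose a uniformly random bijection $\phi:[k]\to V(C)$. Let $H$ be the graph on $[k]$ with $\phi(H)=C$.
\item Add $\phi(M(H))$ to $M$.
\end{enumerate}
For an edge $g$ of $H$, we say that the edge $\phi(g)$ \emph{is seen as} $(H,g)$. It is selected exactly when $g\in M(H)$.

\subsection{Tree components}

Give each tree $T$ on $[k]$, $k\ge1$, the \emph{weight}
\[
\mu(T)=e^{-k}/k!\,.
\]
Sums over $T$ range over all these trees, for all $k$. By Cayley's formula there are $k^{k-2}$ trees on $[k]$, so Stirling's bound $k!\ge\sqrt{2\pi k}\,(k/e)^k$ gives
\begin{equation}\label{eq:tail}
\sum_{T\text{ on }[k]}k\,\mu(T)\le\tfrac12k^{-3/2}.
\end{equation}

\begin{lemma}\label{lem:seen}
Let $x$ be as in Theorem~\ref{thm:tight}. For every $(u,v)\in E$, every tree $T$ on $[k]$ and every edge $g$ of $T$,
\[
\Pr[(u,v)\text{ is seen as }(T,g)\mid(u,v)\in R(x)]\ \ge\ 2\mu(T)\,(1-k^2\eps).
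\]
\end{lemma}

\begin{proof}
We may assume that $k^2\eps<1$, so that $\eps<1/4$. Condition on $(u,v)\in R(x)$, and let $\phi:[k]\to V$ be an injection that maps $g$ onto $\{u,v\}$. The tree $\phi(T)$ is a component when its other $k-2$ edges are present and all remaining edges that meet $\phi([k])$ are absent. The latter edges have total value at most $k$. By \eqref{eq:elem}, they are all absent with probability at least $e^{-k(1+\eps)}\ge e^{-k}(1-k\eps)$. The scheme then chooses $\phi$ with probability $1/k!$. Different maps $\phi$ give disjoint events, so the probability in the lemma is at least
\[
\mu(T)\,(1-k\eps)\sum_\phi\ \prod_{(i,j)\in E(T)\setminus\{g\}}x_{\phi(i)\phi(j)} .
\]
There are two ways to place $g$. Place the other vertices one at a time, in an order in which each has exactly one neighbor already placed. The values of $x$ at the image of that neighbor sum to $1$, and fewer than $k$ locations are occupied. Summing over the location of the new vertex therefore gives a factor of at least $1-k\eps$. So the displayed expression is at least $2\mu(T)(1-k\eps)^{k-1}\ge2\mu(T)(1-k^2\eps)$.
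\end{proof}

\subsection{Maximum matchings in trees}

\begin{lemma}\label{lem:sums}
We have $\sum_T2\mu(T)\,|E(T)|=1$ and $\sum_T2\mu(T)\,\nu(T)=\gamma$.
\end{lemma}

\begin{proof}
Call a vertex or an edge of $T$ \emph{essential} if deleting it lowers $\nu$, necessarily by $1$. We claim that
\begin{equation}\label{eq:nu}
\nu(T)=\#\{\text{essential vertices}\}-\#\{\text{essential edges}\}.
\end{equation}
Deleting an edge $g=(i,j)$ leaves two \emph{halves} $T_i$ and $T_j$, rooted at $i$ and $j$. We have
\[
\nu(T-i)+\nu(T-j)=\nu(T-g)+\nu(T-i-j),
\]
because both sides equal $\nu(T_i)+\nu(T_j)+\nu(T_i-i)+\nu(T_j-j)$. If $g\in M(T)$, then $\nu(T-i-j)=\nu(T)-1$, and the equation says that $i$, $j$ and $g$ together contribute exactly $1$ to the right side of \eqref{eq:nu}. Vertices and edges that $M(T)$ does not use are not essential. This proves \eqref{eq:nu}.

Call a rooted tree \emph{free} if its root $r$ is not essential. Its \emph{branches} are the components of $T-r$, rooted at the neighbors of $r$. The root is essential exactly when some neighbor $j$ satisfies $\nu(T-r-j)=\nu(T-r)$. An edge $g=(i,j)$ is essential exactly when $\nu(T-i-j)=\nu(T-g)$. In other words:
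\begin{itemize}
\item a rooted tree is free if and only if none of its branches is free;
\item an edge is essential if and only if both of its halves are free.
\end{itemize}

Now we count, giving a tree $T$ with a root or a marked edge the weight $\mu(T)$. Let $\mathcal A$ be a family of rooted trees, closed under isomorphism, of total weight $A$. By \eqref{eq:tail}, $A$ is finite. Then:
\begin{itemize}
\item[(a)] the rooted trees with all branches in $\mathcal A$ have total weight $e^{-1}\sum_{d\ge0}A^d/d!=e^{A-1}$;
\item[(b)] the pairs $(T,g)$ with both halves in $\mathcal A$ have total weight $A^2/2$.
\end{itemize}
This is the usual product rule for labeled structures. In (a), the labels can be distributed among a root and an ordered list of branches $T_1,\dots,T_d$ of sizes $k_1,\dots,k_d$ in $k!/(k_1!\cdots k_d!)$ ways. These contribute $e^{-1}\mu(T_1)\cdots\mu(T_d)$ in total, and each rooted tree arises $d!$ times. Part (b) is the same count with $d=2$ and no extra root.

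By (a), the total weight $t$ of all rooted trees satisfies $t=e^{t-1}$, so $t=1$. By (b), $\sum_T\mu(T)|E(T)|=1/2$. Next let $\ell$ be the total weight of the free rooted trees. Applying (a) to the non-free ones gives $\ell=e^{(1-\ell)-1}=e^{-\ell}$, so $\ell=\lambda$. Hence the essential vertices have total weight $1-\lambda$, and by (b) the essential edges have total weight $\lambda^2/2$. By \eqref{eq:nu}, $\sum_T\mu(T)\nu(T)=1-\lambda-\lambda^2/2=\gamma/2$.
\end{proof}

\subsection{Putting the two lemmas together}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Condition on $(u,v)\in R(x)$. By Lemma~\ref{lem:seen}, the probability that $(u,v)$ is seen as $(T,g)$ falls short of $2\mu(T)$ by at most $2\mu(T)\min\{1,k^2\eps\}$. By \eqref{eq:tail}, these shortfalls add up to at most $f(\eps)$ over all pairs $(T,g)$. Sum first over the pairs with $g\in M(T)$, and then over those with $g\notin M(T)$. By Lemma~\ref{lem:sums}, the edge $(u,v)$ is selected with probability at least $\gamma-f(\eps)$, and rejected with probability at least $1-\gamma-f(\eps)$.
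\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Suppose that all the vertex constraints are tight. Then Theorem~\ref{thm:tight} provides the scheme. Its output is a maximum matching of $R(x)$, so
\[
\E[\nu(R(x))]=\E|M|\le(\gamma+f(\eps))\sum_{(u,v)\in E}x_{uv}=(\gamma+f(\eps))\,|V|/2 .
\]
Otherwise, let $N=\lceil1/\eps\rceil$ and take $N+1$ disjoint copies of the instance. Join every two copies of each vertex $u$ by an edge of value $(1-\sum_vx_{uv})/N\le\eps$. The new graph is simple and all its vertex constraints are tight, so the first case applies.
\end{proof}

\section{A $0.514$-balanced scheme for bipartite matchings}

Let $V_1$ and $V_2$ be the two sides of $G$. By giving each $v\in V_2$ a new private neighbor if necessary, we may assume that $\sum_ux_{uv}=1$ for all $v\in V_2$. A Poisson variable of mean $1$ equals $1$ with probability $a$, and is at least $2$ with probability $b$, where
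\[
a=1/e=0.3678\ldots,\qquad b=1-2/e=0.2642\ldots
\]
Let $\beta=e^{-(a+b)}=0.5314\ldots$, and for each edge define
\[
s_{uv}=a+bx_{uv},\qquad t_{uv}=a+2b-bx_{uv}.
\]
Note that $s_{uv}\le t_{uv}<1$.

\subsection{The scheme}

\paragraph{The two-nomination scheme.}
\begin{enumerate}
\item Keep each $(u,v)\in R(x)$ with probability $(1-e^{-x_{uv}})/x_{uv}$. For each kept edge, make a number of copies that is Poisson with mean $x_{uv}$, conditioned to be positive.
\item Each $v\in V_2$ lists the copies incident to it in uniformly random order, and \emph{nominates} the edges that occur in the first two positions. Let $S_v\subseteq V_1$ be the set of their other endpoints. A nominated edge $(u,v)$ is \emph{alone} if $|S_v|=1$, and \emph{paired} if $|S_v|=2$.
\item Each nominated edge draws a \emph{rank} $z_{uv}$, uniformly from $[0,s_{uv}]$ if it is alone and from $[s_{uv},t_{uv}]$ if it is paired. Its \emph{score} is $(1-x_{uv}z_{uv})^{1/x_{uv}}$. At each $u\in V_1$, the nominated edge of highest score \emph{wins}.
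\item A winner that is alone \emph{survives}. A paired winner $(u,v)$ survives with probability $\beta/p_{uv}$, where $p_{uv}=\Pr[(u,v)\text{ wins}\mid(u,v)\text{ is paired}]$. Each $v\in V_2$ that has surviving edges adds a uniformly random one of them to $M$.
\end{enumerate}
All random choices are made independently, and ties have probability zero. Lemma~\ref{lem:win} will show that $p_{uv}\ge\beta$. The output is a matching contained in $R(x)$, since each $u\in V_1$ has at most one winner and each $v\in V_2$ adds at most one edge.

After Step 1, the numbers of copies of the edges of $G$ are independent Poisson variables with means $x_{uv}$. So the nominations and ranks at different vertices of $V_2$ are independent. By Poisson splitting, the length of the list at $v$ is Poisson with mean $1$, and its entries are independent, each equal to $(u,v)$ with probability $x_{uv}$. Hence, for $u\ne u'$,
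\begin{equation}\label{eq:nom}
\Pr[S_v=\{u\}]=ax_{uv}+bx_{uv}^2=x_{uv}s_{uv},\qquad\Pr[S_v=\{u,u'\}]=2b\,x_{uv}x_{u'v}.
\end{equation}
In particular, $(u,v)$ is paired with probability $2bx_{uv}(1-x_{uv})=x_{uv}(t_{uv}-s_{uv})$. This explains the intervals in Step 3, which give the rank a constant density:
\begin{equation}\label{eq:rank}
\Pr[(u,v)\text{ is nominated and }z_{uv}<\theta]=x_{uv}\min\{\theta,t_{uv}\}\qquad(\theta\ge0).
\end{equation}

\subsection{Contention on the left}

\begin{lemma}\label{lem:win}
Let $(u,v)$ be an edge, and write $y=x_{uv}$. Then:
\begin{enumerate}
\item[(i)] $\Pr[(u,v)\text{ is alone and wins}]\ge y\,(1-e^{-a}+0.3\,e^{-a}y)$;
\item[(ii)] $\Pr[(u,v)\text{ wins}\mid S_v=\{u,u'\}]=p_{uv}\ge\beta$ for every other neighbor $u'$ of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on the nominations and ranks at $v$, and suppose that $(u,v)$ has rank $z$ and score $\sigma$. Another edge $(u,w)$ outscores it exactly when $(u,w)$ is nominated and $x_{uw}z_{uw}<1-\sigma^{x_{uw}}$. By \eqref{eq:rank}, this has probability at most $1-\sigma^{x_{uw}}$, and these events are independent for different $w$. So the probability that $(u,v)$ wins is a function $W_{uv}(z)$ of its rank only, and
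\[
W_{uv}(z)\ge\prod_{w\ne v}\sigma^{x_{uw}}\ge\sigma^{1-y}=(1-yz)^{(1-y)/y}.
\]

(i) Let $s=s_{uv}=a+by$. By \eqref{eq:nom}, the probability in question is
\[
y\int_0^sW_{uv}(z)\,dz\ge y\left(1-(1-ys)^{1/y}\right).
\]
We have $s+ys^2/2\ge a+(b+a^2/2)y+aby^2$, where $b+a^2/2>0.3$ and $ab>0.09$. Therefore, using \eqref{eq:elem} in the last step,
\[
(1-ys)^{1/y}\le e^{-s-ys^2/2}\le e^{-a-0.3y-(0.3y)^2}\le e^{-a}(1-0.3y).
\]

(ii) Here $y<1$. As $z\le1$, we have $\ln(1-yz)\ge-\frac{yz}{1-yz}\ge-\frac{yz}{1-y}$, and so $W_{uv}(z)\ge e^{-z}$. Whatever $u'$ is, the rank is uniform on $[s_{uv},t_{uv}]$, and its mean is $a+b$. Jensen's inequality gives $p_{uv}=\E[W_{uv}(z)]\ge e^{-(a+b)}=\beta$.
\end{proof}

\subsection{Contention on the right}

A vertex $v\in V_2$ has a conflict to resolve only if both edges of a pair win. These two events are negatively correlated.

\begin{lemma}\label{lem:neg}
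For distinct neighbors $u,u'$ of $v\in V_2$,
\[
\Pr[(u,v)\text{ and }(u',v)\text{ both win}\mid S_v=\{u,u'\}]\le p_{uv}\,p_{u'v}.
\]
\end{lemma}

\begin{proof}
Condition also on the ranks $z,z'$ of the two edges. For $w\in V_2\setminus\{v\}$, let $B_w$ be the event that $(u,w)$ outscores $(u,v)$, and let $B'_w$ be the event that $(u',w)$ outscores $(u',v)$. We claim that
\[
\Pr[B_w\cap B'_w]\le\Pr[B_w]\Pr[B'_w].
\]
This is trivial unless $w$ is adjacent to both $u$ and $u'$. In that case $B_w$ says that $(u,w)$ is nominated with rank below some $\theta\in[0,t_{uw}]$, and $B'_w$ says the same of $(u',w)$ and some $\theta'\in[0,t_{u'w}]$. Both can happen only if $S_w=\{u,u'\}$. A uniform point of $[s_{uw},t_{uw}]$ lies below $\theta$ with probability at most $\theta/t_{uw}$. So \eqref{eq:nom} and \eqref{eq:rank} give
\[
\Pr[B_w\cap B'_w]\le2b\,x_{uw}x_{u'w}\cdot\frac{\theta}{t_{uw}}\cdot\frac{\theta'}{t_{u'w}}=\frac{2b}{t_{uw}t_{u'w}}\Pr[B_w]\Pr[B'_w].
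\]
Since $x_{uw}+x_{u'w}\le1$, we have $t_{uw}t_{u'w}\ge(a+2b)(a+b)>0.56>2b$. This proves the claim.

The complements of $B_w$ and $B'_w$ then satisfy the same inequality. Multiplying over the independent vertices $w$, we find that both edges win with probability at most $W_{uv}(z)W_{u'v}(z')$. Averaging over the independent ranks $z$ and $z'$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Given $S_v=\{u,u'\}$, the edge $(u,v)$ survives with probability exactly $\beta$. By Lemma~\ref{lem:neg}, both edges of the pair survive with probability at most $\beta^2$. So a paired edge is selected with probability at least $\beta-\beta^2/2$. Write $y=x_{uv}$, and recall that $(u,v)$ is paired with probability $2by(1-y)$. Together with Lemma~\ref{lem:win}(i), this gives
\[
\frac{\Pr[(u,v)\in M]}{y}\ \ge\ 1-e^{-a}+y\cdot0.3\,e^{-a}+(1-y)\cdot b(2\beta-\beta^2).
\]
Here $1-e^{-a}=0.30779\ldots$, $0.3\,e^{-a}=0.20766\ldots$ and $b(2\beta-\beta^2)=0.20623\ldots$. The right side is therefore at least $0.30779+0.20623>0.514$.
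\end{proof}

\begin{thebibliography}{99}

\bibitem{AS04} D.~Aldous and J.~M.~Steele. The objective method: probabilistic combinatorial optimization and local weak convergence. In \emph{Probability on Discrete Structures}, Springer, 2004.

\bibitem{BZ22} S.~Bruggmann and R.~Zenklusen. An optimal monotone contention resolution scheme for bipartite matchings via a polyhedral viewpoint. \emph{Mathematical Programming} 191 (2022), 795--845.

\bibitem{CVZ14} C.~Chekuri, J.~Vondr\'ak and R.~Zenklusen. Submodular function maximization via the multilinear relaxation and contention resolution schemes. \emph{SIAM Journal on Computing} 43 (2014).

\bibitem{CB04} S.~Coulomb and M.~Bauer. On vertex covers, matchings and random trees. arXiv:math/0407456, 2004.

\bibitem{ES06} P.~S.~Efraimidis and P.~G.~Spirakis. Weighted random sampling with a reservoir. \emph{Information Processing Letters} 97 (2006).

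\bibitem{ER60} P.~Erd\H{o}s and A.~R\'enyi. On the evolution of random graphs. \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 5 (1960).

\bibitem{Feige09} U.~Feige. On maximizing welfare when utility functions are subadditive. \emph{SIAM Journal on Computing} 39 (2009).

\bibitem{FMMM09} J.~Feldman, A.~Mehta, V.~Mirrokni and S.~Muthukrishnan. Online stochastic matching: beating $1-1/e$. In \emph{FOCS 2009}, 117--126.

\bibitem{GL17} G.~Guruganesh and E.~Lee. Understanding the correlation gap for matchings. arXiv:1710.06339, 2017.

\bibitem{KS81} R.~M.~Karp and M.~Sipser. Maximum matchings in sparse random graphs. In \emph{FOCS 1981}, 364--375.

\bibitem{MMN24} W.~Ma, C.~MacRury and P.~Nuti. Online matching and contention resolution for edge arrivals with vanishing probabilities. In \emph{EC 2024}. arXiv:2406.14506.

\bibitem{MMG22} C.~MacRury, W.~Ma and N.~Grammel. On (random-order) online contention resolution schemes for the matching polytope of (bipartite) graphs. \emph{Operations Research} (2025). arXiv:2209.07520.

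\bibitem{MM73} A.~Meir and J.~W.~Moon. The expected node-independence number of random trees. \emph{Indagationes Mathematicae} (1973).

\bibitem{NV23} P.~Nuti and J.~Vondr\'ak. Towards an optimal contention resolution scheme for matchings. In \emph{IPCO 2023}. Theorem numbers refer to the full version on arXiv, first posted in November 2022.

\end{thebibliography}

\end{document}
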